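\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Pseudo}{\Psi\!\Isom}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Computing isometries in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{bilinear map, quadratic form, adjoint ring, isometry, pseudo-isometry}

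\begin{abstract}
The ring of adjoints of a system of forms leads to efficient algorithms for its isometries, provided that one can divide by $2$. In characteristic $2$ the known general algorithms take exponential time. We give a polynomial-time algorithm, valid for every prime $p$, that decides isometry of arbitrary systems of bilinear and quadratic maps on finite abelian $p$-groups and constructs their isometry groups. It is deterministic for $p=2$. We show that every such group is an extension of a $p$-group by a direct product of classical groups. We also construct, in polynomial time, the autotopism and pseudo-isometry groups of bilinear maps over prime fields whose codomain has bounded dimension. Applications include isomorphism of $p$-groups, intersections of classical groups, and isomorphism of quadratic polynomials with one secret.
\end{abstract}

\maketitle

\section{Introduction}
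\label{sec:intro}

Groups that preserve several forms at once turn up throughout algebra. Intersections of classical groups are of this kind, as are the symmetry groups of systems of quadratic polynomials. They also govern the automorphisms of finite $p$-groups, where the forms come from commutators and powers.

Let $\circ\colon U\times V\to W$ be a biadditive map, or \emph{bimap}. Brooksbank and Wilson \cite{BW3} study the group $\Aut(\circ)$ of \emph{autotopisms}, the triples $(f,g;h)$ of automorphisms such that
\begin{align*}
(\forall & u\in U,\forall v\in V) & uf\circ vg & =(u\circ v)^h.
\end{align*}
When $U=V$ they also study the subgroup $\Pseudo(\circ)$ of \emph{pseudo-isometries}, those with $f=g$. Isotopisms and pseudo-isometries between two bimaps are defined in the same way. Their aim is to construct these groups efficiently. The basic step in constructing $\Pseudo(\circ)$ is to decide whether a given $h$ occurs, and to find all $f$ that go with it. This is the \emph{isometry problem}.

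Over finite fields of odd order, the ring of adjoints \cite{Wil} solves the isometry problem in polynomial time. Isometry groups were constructed in \cite{BW1}, and Ivanyos and Qiao \cite{IQ} gave the isometry test; see \cite{GQSS} for rings of odd order. These methods, like the treatment of involutions in \cite{BW3}, pass through the Jacobson radical by dividing by $2$. In characteristic $2$ the required lifts need not exist. Already in $\F_2[t]/(t^2)$ with the trivial involution, $1+t$ is congruent to $1$ modulo the radical but is not of the form $xx^*$.

Efficient methods in characteristic $2$ are known for two forms \cite{BW2,PFM} and under a regularity hypothesis \cite{BFP}. For $m$ arbitrary quadratic forms in $n$ variables over $\F_2$, Grochow, Ivanyos, Qiao and Sun \cite{GIQS} recently obtained the first nontrivial bound, $2^{O((m+n)^{3/2})}$. The new algorithm of Qiao and Zhang for general tensor isomorphism (see \cite{ZWZ}) is also exponential in the dimension.

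Our purpose is to solve the isometry problem in polynomial time, with no hypothesis on the characteristic or on the forms. A function $q\colon V\to W$ between finite abelian $p$-groups is a \emph{quadratic map} if its \emph{polarisation}
\begin{equation}\label{eq:polar}
u\circ v=q(u+v)-q(u)-q(v)
\end{equation}
is a bimap. We allow $V$ to be a \emph{module}, meaning that it comes with a finite list of endomorphisms, called \emph{operators}. An \emph{isometry} from $q_1\colon V_1\to W$ to $q_2\colon V_2\to W$ is a module isomorphism $f\colon V_1\to V_2$ with $q_2(vf)=q_1(v)$ for all $v$. We write $\Isom(q)$ for the group of isometries from $q$ to itself. This one notion covers all systems of bilinear, sesquilinear and quadratic forms, linear maps and subspaces (Lemma~\ref{lem:encode}). Our main result is the following.

\begin{thm}\label{thm:main1}
There is a polynomial-time algorithm that, given a prime $p$ and quadratic maps $q_1\colon V_1\to W$ and $q_2\colon V_2\to W$ on modules of $p$-power order,
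\begin{enumerate}[(i)]
\item returns an isometry from $q_1$ to $q_2$, or decides that there is none; and
\item computes the order of $\Isom(q_1)$ and generators for it.
\end{enumerate}
The algorithm is deterministic if $p=2$, and Las Vegas otherwise.
\end{thm}

Here time is measured against $\log|V_i|$, $\log|W|$ and the number of operators. For odd $p$, the generators in (ii) rely on the customary assumption that generators for multiplicative groups of finite fields are available. Without it one uses random field elements, and the output generates with high probability. Nothing is assumed when $p=2$.

The algorithm rests on a structure theorem, which for Hermitian bimaps over fields of odd order is due to Brooksbank and Wilson \cite{BW1}.

\begin{thm}\label{thm:main2}
For every quadratic map $q$ on a module of $p$-power order, $\Isom(q)$ has a normal $p$-subgroup whose quotient is a direct product of general linear, unitary, symplectic and orthogonal groups over finite fields of characteristic $p$.
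\end{thm}

The point is that in characteristic $2$ the adjoint ring is too large. The map $x\mapsto xx^*$ is additive modulo the traces $r+r^*$, so the equation $xx^*=1$ has linear consequences. These confine $x-1$ to a subring. The subring has fewer traces, and so there are further linear consequences. When this process stops we reach a subring through whose radical every isometry does lift.

We then return to the groups of \cite{BW3}, and allow $h$ to vary.

\begin{thm}\label{thm:main3}
Fix $m$. There is a Monte Carlo algorithm that, given a prime $p$ and bimaps $\circ_1,\circ_2\colon U\times V\to W$ of $\F_p$-spaces with $\dim W\leq m$, finds an isotopism from $\circ_1$ to $\circ_2$ if one exists, and constructs generators for $\Aut(\circ_1)$. It runs in time polynomial in $\dim U+\dim V+\log p$. If $U=V$, the same holds for pseudo-isometries and $\Pseudo(\circ_1)$.
\end{thm}

Alternating bimaps with $m=2$ were treated in \cite{BMW}. For general $m$ and odd $p$, one can run through $\GL(W)$ and apply \cite{IQ}, but this costs a factor $p^{m^2}$. Without a bound on $m$ the problem is general tensor isomorphism, for which we claim no improvement.

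\medskip

Section~\ref{sec:fund} sets up adjoints for quadratic maps and carries out the descent to a subring (Theorem~\ref{thm:descent}). Section~\ref{sec:isom} contains the lifting theorem (Theorem~\ref{thm:lift}), from which we deduce Theorems~\ref{thm:main2} and~\ref{thm:main1}. Theorem~\ref{thm:main3} is proved in Section~\ref{sec:pseudo}. The last section applies these results to $p$-groups, polynomials and classical groups.

\section{Quadratic maps, isometries and adjoints}
\label{sec:fund}

Homomorphisms act on the right, and subrings need not contain $1$. An abelian $p$-group is specified as a direct sum of cyclic groups, and a homomorphism by an integer matrix. A quadratic map is specified by the values $q(v_i)$ and $v_i\circ v_j$ on generators. These values embed the abelian group $\Quad(V,W)$ of quadratic maps in a power of $W$. Kernels, images, intersections and solutions of linear equations in such groups are found in polynomial time by Smith normal form. We refer to this as \emph{linear algebra}.

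We use three further tools, each running in polynomial time. They are deterministic for $p=2$, and at worst Las Vegas for odd $p$.
\begin{enumerate}[(T1)]
\item Given an associative $\F_p$-algebra, compute its radical and an isomorphism of the quotient with a direct sum of matrix algebras over finite fields \cite{Ron}.
\item Given two modules for an $\F_p$-algebra, find an isomorphism or decide that there is none \cite{BL}.
\item Given two nondegenerate forms over a finite field $K$, both alternating, both Hermitian or both quadratic, find an isometry or decide that there is none. Compute the order of the isometry group of such a form, and generators for it.
\end{enumerate}
Tool (T3) is the usual construction of standard bases and generators; see \cite{Tay}. The generators need elements that generate the multiplicative groups of $K$ and of its quadratic extension. For $p=2$, a list containing a primitive element is produced in deterministic polynomial time by Shoup \cite{Sho}.

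\subsection{Systems of forms}
A \emph{system} is a finite list of finite abelian $p$-groups, together with homomorphisms between them, quadratic maps on them, and bimaps on pairs of them. The quadratic maps and bimaps take values in fixed abelian $p$-groups. An isomorphism between systems of the same shape is a list of group isomorphisms that respects all the data.

\begin{lemma}\label{lem:encode}
To each system one can attach, in polynomial time, a quadratic map on a module, so that isomorphisms of systems correspond bijectively to isometries.
\end{lemma}

\begin{proof}
Let $V$ be the direct sum of two copies of each group in the list. As operators take the projections onto the summands, the identity map from each first copy to the second, and the given homomorphisms between first copies, all extended by zero. A module isomorphism is then a list of isomorphisms respecting the given homomorphisms.

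Let $q$ map $V$ to the direct sum of the codomains. Its components are the given quadratic maps, evaluated on first copies, and the given bimaps, evaluated with the left argument in a first copy and the right argument in a second copy. A module isomorphism preserves $q$ exactly when it preserves each component.
\end{proof}

A subgroup is recorded by its inclusion map. Linearity over a finite field $K$ is imposed by including multiplication by a generator of $K$ over $\F_p$.

\subsection{Adjoints}
Fix quadratic maps $q_i\colon V_i\to W$ with polarisations $\circ_i$, for $i=1,2$. We may assume $|V_1|=|V_2|$. For $i,j\in\{1,2\}$ let $A_{ij}$ be the additive group of pairs $(f,g)$ of module homomorphisms $f\colon V_i\to V_j$ and $g\colon V_j\to V_i$ such that
\begin{align*}
(\forall & u\in V_i,\forall v\in V_j) & uf\circ_j v & =u\circ_i vg.
\end{align*}
It is found by linear algebra. There are products $A_{ij}\times A_{jk}\to A_{ik}$ and, as polarisations are symmetric, maps $*\colon A_{ij}\to A_{ji}$, given by
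\[
(f,g)(f',g')=(ff',g'g),\qquad (f,g)^*=(g,f).
\]
In particular $A_{ii}=\Adj(q_i)$ is a ring with involution, the \emph{adjoint ring}. For $x=(f,g)$ we write $vx=vf$, and we call $x$ \emph{invertible} if $f$ and $g$ are bijective.

To keep track of $xx^*$ and of the quadratic map together, put
\[
F_i=A_{ii}\oplus\Quad(V_i,W),\qquad \phi_i=(1,q_i)\in F_i.
\]
For $x\in A_{ij}$, $(a,s)\in F_j$ and $r\in A_{ii}$, define elements of $F_i$ by
\[
x\cdot(a,s)=\big(xax^*,\ v\mapsto s(vx)\big),\qquad
\partial r=\big(r+r^*,\ v\mapsto vr\circ_i v\big).
\]
The maps $\psi\mapsto x\cdot\psi$ and $\partial$ are additive, and $(xz)\cdot\psi=x\cdot(z\cdot\psi)$. For $x,y\in A_{ij}$ and $r\in A_{jj}$, the adjoint relation and \eqref{eq:polar} give
\begin{gather}
\partial(r^*)=\partial r,\qquad x\cdot\partial r=\partial(xrx^*),\label{eq:d}\\
(x+y)\cdot\phi_j=x\cdot\phi_j+y\cdot\phi_j+\partial(xy^*).\label{eq:add}
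\end{gather}
We identify an isometry $f$ from $q_i$ to $q_j$ with $(f,f^{-1})\in A_{ij}$. Since $|V_i|=|V_j|$,
\begin{equation}\label{eq:isom}
x\in A_{ij}\text{ is an isometry}\quad\Longleftrightarrow\quad x\cdot\phi_j=\phi_i.
\end{equation}

\subsection{Descent to an even subring}
An \emph{enclosure} is a family $X=(X_{ij})$, where $X_{ij}$ is a coset of an additive subgroup $R_{ij}$ of $A_{ij}$, such that $X_{ij}$ contains every isometry from $q_i$ to $q_j$, and
\[
X_{ij}^*=X_{ji},\qquad X_{ij}X_{jk}\subseteq X_{ik}.
\]
Thus $X_{ii}=1+R_{ii}$. Taking differences shows that $R_{ij}^*=R_{ji}$, and that $X_{ij}R_{jk}$, $R_{ij}X_{jk}$ and $R_{ij}R_{jk}$ lie in $R_{ik}$. The enclosure is \emph{stable} if
\begin{align*}
(\forall & i,j,\ \forall x\in X_{ij}) & x\cdot\phi_j & \in\phi_i+\partial R_{ii}.
\end{align*}

\begin{thm}\label{thm:descent}
In deterministic polynomial time one can either construct a stable enclosure or establish that $q_1$ and $q_2$ are not isometric.
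\end{thm}

\begin{proof}
Start with $X_{ij}=A_{ij}$. Given an enclosure $X$, put
\[
Y_{ij}=\{x\in X_{ij}\colon x\cdot\phi_j\in\phi_i+\partial R_{ii}\},\qquad X'_{ij}=Y_{ij}\cap Y_{ji}^*.
\]
Fix $x_0\in X_{ij}$. By \eqref{eq:add}, the map $y\mapsto y\cdot\phi_j$ induces a homomorphism from $R_{ij}$ to $F_i/\partial R_{ii}$, and for $y\in R_{ij}$ we have
\[
(x_0+y)\cdot\phi_j\equiv x_0\cdot\phi_j+y\cdot\phi_j \pmod{\partial R_{ii}}.
\]
Hence $Y_{ij}$ is empty or a coset, and is found by linear algebra. The same follows for $X'_{ij}$. By \eqref{eq:isom}, $X'_{ij}$ contains every isometry from $q_i$ to $q_j$. In particular $1\in X'_{ii}$, and if $X'_{12}$ is empty then $q_1$ and $q_2$ are not isometric.

Suppose it is not empty. Let $x\in Y_{ij}$ and $z\in Y_{jk}$, say $z\cdot\phi_k=\phi_j+\partial r$ with $r\in R_{jj}$. Then
\[
(xz)\cdot\phi_k=x\cdot\phi_j+\partial(xrx^*)\in\phi_i+\partial R_{ii}.
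\]
So $Y_{ij}Y_{jk}\subseteq Y_{ik}$, and therefore $X'$ is an enclosure. If $X'=X$ then $X$ is stable. Otherwise we repeat with $X'$. Each repetition divides $\prod_{i,j}|X_{ij}|$ by at least $p$, so there are only polynomially many.
\end{proof}

Write $q=q_1$ and $\phi=\phi_1$. Call a $*$-invariant subring $R$ of $\Adj(q)$ \emph{even} if $y\cdot\phi\in\partial R$ for all $y\in R$. By \eqref{eq:add},
\begin{equation}\label{eq:one}
(1+y)\cdot\phi=\phi+y\cdot\phi+\partial y.
\end{equation}
So for a stable enclosure, $R=R_{11}$ is even and $\Isom(q)\subseteq 1+R$. Taking $q_2=q_1$ shows that every quadratic map has such a subring.

There is a precedent for this step in the arithmetic of a single lattice. Gan and Yu \cite{GY} and Cho \cite{Cho} impose linear conditions on endomorphisms in order to make the equations of an isometry group smooth.

\section{Isometries and even subrings}
\label{sec:isom}

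Throughout this section $R$ is an even subring of $\Adj(q)$ with $\Isom(q)\subseteq1+R$. We first show that isometries lift through the radical of $R$. We then identify the semisimple part, and finally assemble the algorithm.

\subsection{Lifting through the radical}
Let $J$ be the Jacobson radical of $R$. Put $S=R/J$, a semisimple ring with identity and involution (possibly zero), and write $\bar r$ for the image of $r$ in $S$. Let $G$ be the group of invertible elements of $1+R$. As $J$ is nilpotent,
\[
\pi\colon G\to S^\times,\qquad \pi(1+y)=1+\bar y,
\]
is a surjective homomorphism with kernel $1+J$. By \eqref{eq:d} and \eqref{eq:one}, $G$ acts on $\Omega=\phi+\partial R$. The stabiliser of $\phi$ is $\Isom(q)$.

To reduce this action modulo $J$, define
\begin{equation}\label{eq:P}
P=\{\partial j+y\cdot\phi\colon j,y\in J\},\qquad
\Lambda=\{\bar r\colon r\in R,\ \partial r\in P\}.
\end{equation}
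By \eqref{eq:add} and evenness, $P$ is a subgroup of $\partial R$. It is generated by the elements $\partial j$ and $j\cdot\phi$, for $j$ in an additive generating set of $J$. As $\partial J\subseteq P$, the rule $[\partial r]=\bar r+\Lambda$ defines a homomorphism $\partial R\to S/\Lambda$ with kernel $P$.

Choose $e\in R$ with $\bar e=1$, write $e\cdot\phi=\partial r_0$ with $r_0\in R$, and put $\theta=\bar r_0$. Define
\[
\omega\colon\Omega\to S/\Lambda,\qquad \omega(\phi+\xi)=\theta+[\xi].
\]
Part (i) of the next lemma says that $\Lambda$ is a form parameter in the sense of Bak \cite{Bak}.

\begin{lemma}\label{lem:reduce}
We have $\theta+\theta^*=1$, and the following hold.
\begin{enumerate}[(i)]
\item For $s\in S$ and $\lambda\in\Lambda$, we have $s-s^*\in\Lambda$, $s\lambda s^*\in\Lambda$ and $\lambda+\lambda^*=0$.
\item For $y\in R$, we have $[y\cdot\phi]=\bar y\theta\bar y^*+\Lambda$.
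\item For $x\in G$ and $\psi\in\Omega$, we have $\omega(x\cdot\psi)=\pi(x)\,\omega(\psi)\,\pi(x)^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first coordinate of $e\cdot\phi=\partial r_0$ reads $ee^*=r_0+r_0^*$, so $\theta+\theta^*=1$.

For (i), note in turn that $\partial(r-r^*)=0$, that $r\cdot P\subseteq P$ for $r\in R$, and that the first coordinate of each element of $P$ lies in $J$.

For (ii), since $y-ye\in J$, equation \eqref{eq:add} shows that $y\cdot\phi$ is congruent modulo $P$ to $(ye)\cdot\phi=\partial(yr_0y^*)$.

For (iii), let $s\in S$. By (i), $s\theta+\theta s^*\equiv s\theta+s\theta^*=s$ modulo $\Lambda$, so
\begin{equation}\label{eq:theta}
(1+s)\theta(1+s)^*\equiv\theta+s+s\theta s^*\pmod\Lambda.
\end{equation}
Write $x=1+y$ and $\psi=\phi+\xi$. By \eqref{eq:one}, \eqref{eq:d} and (ii),
\[
\omega(x\cdot\psi)=\theta+\bar y\theta\bar y^*+\bar y+\pi(x)[\xi]\pi(x)^*.
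\]
Now apply \eqref{eq:theta} with $s=\bar y$.
\end{proof}

It follows that $\pi$ maps $\Isom(q)$ into the group
\[
C=\{s\in S^\times\colon s\theta s^*\equiv\theta\pmod\Lambda\}.
\]
For nonsingular quadratic forms over a ring, lifting through the radical is classical; see \cite{QSS}. The next theorem supplies it for every quadratic map. Its proof combines Wall's parametrisation of isometries \cite{Wal} with generalised reflections, of the kind used for Witt's theorem over semiperfect rings \cite{Rei}.

\begin{thm}\label{thm:lift}
We have $\pi(\Isom(q))=C$. Given $R$ and $J$, a preimage in $\Isom(q)$ of any element of $C$ can be found in polynomial time.
\end{thm}

\begin{proof}
Let $s\in C$. We construct a preimage of $s^{-1}$. Adding $s\theta s^*-\theta\in\Lambda$ to its image under $*$ gives $ss^*=1$. Put $d=1-s$.

By \eqref{eq:theta}, $d\theta d^*\equiv d$ modulo $\Lambda$. Choose $w_0\in R$ with $\bar w_0=d$. Lemma~\ref{lem:reduce}(ii) gives $[w_0\cdot\phi]=[\partial w_0]$, so
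\[
w_0\cdot\phi=\partial w_0+\partial j+y\cdot\phi
\]
for some $j,y\in J$. Put $w=w_0-y$ and $c=w_0+j-wy^*$. Expanding $(w+y)\cdot\phi$ by \eqref{eq:add}, we obtain
\begin{equation}\label{eq:wc}
w\cdot\phi=\partial c,\qquad \bar w=\bar c=d.
\end{equation}

Next we construct a partial inverse of $c$. Since $d^*=-ds^{-1}$ and $S$ is semisimple, $dS=d^*S=\eta S$ for an idempotent $\eta$. Then $\eta d=d$ and $Sd=S\eta^*$, so there is $d'\in\eta^*S\eta$ with $d'd=\eta^*$. Lift $\eta$ to an idempotent $\varepsilon\in R$, and lift $d'$ to $b_0\in\varepsilon^*R\varepsilon$. The element $b_0c\varepsilon^*$ is congruent to $\varepsilon^*$ modulo $J$, so it is a unit of the ring $\varepsilon^*R\varepsilon^*$. Using its inverse in that ring, put $b=(b_0c\varepsilon^*)^{-1}b_0$. Then $\bar b=d'$, $bc\varepsilon^*=\varepsilon^*$ and $b^*=\varepsilon^*b^*$. Hence
\begin{equation}\label{eq:b}
bcb^*=b^*.
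\end{equation}

Finally, put $z=-w^*bw\in R$. By \eqref{eq:wc}, \eqref{eq:b} and \eqref{eq:d},
\[
z\cdot\phi=(-w^*b)\cdot\partial c=\partial(w^*bcb^*w)=\partial(w^*b^*w)=-\partial z.
\]
By \eqref{eq:one}, $(1+z)\cdot\phi=\phi$, so $1+z\in\Isom(q)$. Moreover
\[
\pi(1+z)=1-d^*d'd=1-d^*\eta^*=1-d^*=s^{-1}.
\]

The idempotent is lifted by iterating $a\mapsto3a^2-2a^3$. All other choices are made by linear algebra. For $j$ and $y$ this is because $y\mapsto y\cdot\phi$ is additive on $J$ modulo $\partial J$. For $\eta$, take $da$ where $dad=d$.
\end{proof}

\subsection{The semisimple quotient}
We now translate the congruence that defines $C$ into classical geometry.

\begin{prop}\label{prop:ss}
The group $C$ is a direct product of general linear, unitary, symplectic and orthogonal groups. Using \textup{(T1)} and \textup{(T3)}, one can find its order and generators in polynomial time. Given $t\in S$ with $t+t^*$ a unit, one can also find $s\in S^\times$ with
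\begin{equation}\label{eq:ss}
sts^*\equiv\theta\pmod\Lambda,
\end{equation}
or decide that there is none.
\end{prop}

\begin{proof}
Decompose $S$ into minimal $*$-invariant ideals. Applying Lemma~\ref{lem:reduce}(i) to their identity elements shows that $\Lambda$ decomposes accordingly. So assume that there is just one such ideal. Put $h=t+t^*$ and
\[
\Lambda_0=\{a-a^*\colon a\in S\},\qquad \Lambda_1=\{a\in S\colon a+a^*=0\}.
\]
Then $\Lambda_0\subseteq\Lambda\subseteq\Lambda_1$. If $\Lambda=\Lambda_1$, then \eqref{eq:ss} is equivalent to $shs^*=1$. This is the case whenever $S$ has a central element $\zeta$ with $\zeta+\zeta^*=1$, since then $a=\zeta a-(\zeta a)^*$ for $a\in\Lambda_1$.

Suppose first that $S=T\oplus T^*$ with $T\cong\M_n(K)$. The identity $\zeta$ of $T$ shows that $\Lambda=\Lambda_1$. Then $s=\zeta h^{-1}+\zeta^*$ is a solution, and projection to $T$ gives $C\cong\GL(n,K)$.

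Otherwise $S=\M_n(K)$. Here $*$ is the adjoint map of a nondegenerate symmetric, alternating or Hermitian form $\beta$ on $K^n$, which is found by linear algebra. Put $\beta_h(u,v)=\beta(uh,v)$. The equation $shs^*=1$ says that $s$ is an isometry from $\beta$ to $\beta_h$. If $p$ is odd, or if $*$ is nontrivial on $K$, then a suitable $\zeta$ exists in $K$ and (T3) applies.

There remains the case where $p=2$ and $*$ is trivial on $K$. As $1=\theta+\theta^*$ and $h=t+t^*$, both $\beta$ and $\beta_h$ are alternating. For $a\in S$ put $Q_a(v)=\beta(va,v)$, so that $Q_{sas^*}(v)=Q_a(vs)$. The map $a\mapsto Q_a$ identifies $S/\Lambda_0$ with the quadratic forms on $K^n$. It identifies $\Lambda_1/\Lambda_0$ with those of zero polarisation, which are the squares of linear forms. The group $\GL(n,K)$ is transitive on the nonzero such squares, so $\Lambda$ is $\Lambda_1$ or $\Lambda_0$. In the first case \eqref{eq:ss} asks for an isometry from $\beta$ to $\beta_h$, and $C$ is symplectic. In the second it asks for an isometry from $Q_\theta$ to $Q_t$, whose polarisations are $\beta$ and $\beta_h$, and $C$ is orthogonal. Again (T3) applies.
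\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main2}.}
Theorem~\ref{thm:descent} provides an even subring $R$ with $\Isom(q)\subseteq1+R$. By Theorem~\ref{thm:lift}, the quotient of $\Isom(q)$ by its normal $p$-subgroup $\Isom(q)\cap(1+J)$ is $C$. Proposition~\ref{prop:ss} describes $C$.\hfill$\Box$

\subsection{An algorithm to construct isometries}
What is left is an orbit problem for the $p$-group $1+J$. The method for such problems is well known \cite{Luk,Sch}, and we include the short argument.

\begin{lemma}\label{lem:unip}
Given $R$, $J$ and $\psi\in\Omega$, one can in deterministic polynomial time find $u\in1+J$ with $u\cdot\psi=\phi$, or decide that there is none. One can also find the order of $\Isom(q)\cap(1+J)$ and generators for it.
\end{lemma}

\begin{proof}
By \eqref{eq:d}, $1+J$ acts trivially on the factors of $\partial R\geq\partial J\geq\partial(J^2)\geq\cdots$. Refine this to a chain $\partial R=D_0>\dots>D_l=0$ with factors of order $p$. Let $N_k$ be the stabiliser of $\phi+D_k$ in $1+J$. Then
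\[
\chi_k\colon N_k\to D_k/D_{k+1},\qquad u\mapsto u\cdot\phi-\phi+D_{k+1},
\]
is a homomorphism with kernel $N_{k+1}$.

We represent $N_k$ by generators $g_1,\dots,g_n$ such that $\langle g_i,\dots,g_n\rangle$ has order $p^{n-i+1}$ for each $i$. For $N_0=1+J$, these come from a refinement of $J\geq J^2\geq\cdots$ with factors of order $p$. If $\chi_k=0$ we keep the sequence. Otherwise let $a$ be the last index with $\chi_k(g_a)\neq0$. Multiply each earlier $g_i$ by the power of $g_a$ that brings it into the kernel, and delete $g_a$. The result is such a sequence for $N_{k+1}$. In this way we reach $N_l=\Isom(q)\cap(1+J)$.

Now suppose that $\psi\in\phi+D_k$, as holds for $k=0$. Any solution $u$ lies in $N_k$, and for $u\in N_k$ the class of $u\cdot\psi-\phi$ modulo $D_{k+1}$ is $\chi_k(u)+(\psi-\phi)$. If no $u\in N_k$ makes this class zero, there is no solution. Otherwise the identity or a power of $g_a$ does so. Replace $\psi$ by its image under that element, and continue with $k+1$.
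\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main1}.}
Apply Theorem~\ref{thm:descent}. Unless it rules out an isometry, we obtain a stable enclosure $X$. Put $R=R_{11}$. The ideal $pR$ is nilpotent, so (T1) applied to $R/pR$ gives $J$ and $S$. Then $P$, $\Lambda$ and $\theta$ are found by linear algebra.

First we look for an invertible element of $X_{12}$. Let $p^k>1$ annihilate $V_1$ and $V_2$, and let $R^+=\Z/p^k\oplus R$ be the ring obtained by adjoining an identity to $R$. Fix $x_0\in X_{12}$, and form the left $R^+$-module
\[
L=\{(n,y)\in\Z/p^k\oplus A_{12}\colon y-nx_0\in R_{12}\},\qquad (a,r)(n,y)=(an,ay+ry).
\]
Suppose that an isometry $z\in X_{12}$ exists. Then $R_{12}=Rz$, because $R_{12}z^*\subseteq R$. So $L$ is free of rank one on $(1,z)$. By (T2) we find an isomorphism $R^+/pR^+\to L/pL$. Any lift $(n,y)$ of the image of $1$ generates $L$, so it is the product of a unit of $R^+$ with $(1,z)$. Hence $n$ is prime to $p$, and $x=n^{-1}y$ is an invertible element of $X_{12}$. If this procedure does not yield such an $x$, we therefore report that there is no isometry.

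Since $(xx^*)^{-1}$ is a positive power of $xx^*$, we have $x^{-1}=x^*(xx^*)^{-1}\in X_{21}$. So every isometry from $q_1$ to $q_2$ has the form $ux$ with $u\in G$. By stability, $\psi=x\cdot\phi_2$ equals $\phi+\partial r$ for some $r\in R$, which we compute. By \eqref{eq:isom}, we must solve $u\cdot\psi=\phi$ in $G$.

Next we solve this equation modulo $J$. Put $t=\theta+\bar r$. Then $t+t^*=\pi(xx^*)$ is a unit, and we apply Proposition~\ref{prop:ss}. If \eqref{eq:ss} has no solution, then by Lemma~\ref{lem:reduce}(iii) there is no isometry. Otherwise lift a solution to $u_0\in G$ and put $\psi'=u_0\cdot\psi$, so that $\omega(\psi')=\omega(\phi)$.

Suppose that $u\cdot\psi'=\phi$ for some $u\in G$. Then $\pi(u)\in C$, so Theorem~\ref{thm:lift} gives $g\in\Isom(q)$ with $gu\in1+J$. As $(gu)\cdot\psi'=\phi$, it is enough to search in $1+J$, and Lemma~\ref{lem:unip} does this. If it returns $u_1$ then $u_1u_0x$ is an isometry, and otherwise there is none. This proves (i).

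For (ii), take $q_2=q_1$. Lift generators of $C$ by Theorem~\ref{thm:lift}, and add the generators of $\Isom(q)\cap(1+J)$ from Lemma~\ref{lem:unip}. The order of $\Isom(q)$ is the product of the orders of these two groups. Randomness enters only through (T1)--(T3).\hfill$\Box$

\subsection{An example}
Two quadratic forms already show the effect of the descent, and the role of the terms $y\cdot\phi$ in \eqref{eq:P}. Let $Q$ be a quadratic form on $V=\F_2^{2n}$, $n\geq2$, with nondegenerate polarisation $\beta$. Fix $a$ with $Q(a)=1$, and put
\[
q(v)=\big(Q(v),\ Q(v)+\beta(v,a)^2\big).
\]
Both components polarise to $\beta$, so $\Adj(q)\cong\End(V)$ does not detect $a$. One step of the descent gives $R=\{y\colon ay=ay^*=0\}$. This ring is even, since for $y\in R$ the form $Q(vy)$ is the diagonal of a bilinear form on $V/\langle a\rangle$.

Here $S=\End(a^\perp/\langle a\rangle)$. For $b\in a^\perp$ the map $y\colon v\mapsto\beta(v,b)a$ lies in $J$, and $Q(vy)=\beta(v,b)^2$. These elements force $\Lambda=\Lambda_1$, so $C=\Sp(2n-2,2)$. This agrees with the familiar description of the stabiliser of $a$ in the orthogonal group as $\Sp(2n-2,2)\times\Z/2$.

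\section{Pseudo-isometries and autotopisms}
\label{sec:pseudo}

In this section $W=\F_p^m$ with $m$ fixed, and the degrees of our polynomial bounds may depend on $m$. We consider arbitrary bimaps $\circ_i\colon V_i\times V_i\to W$ on $\F_p$-spaces with operators, and require pseudo-isometries to respect the operators. This includes isotopisms of bimaps $U\times V\to W$. Indeed, give $U\oplus V$ the bimap $((u,v),(u',v'))\mapsto u\circ v'$, and take the projection onto $U$ as an operator.

Write $\circ^h$ for the bimap $(u,v)\mapsto(u\circ v)^h$, and put
\[
T=\{h\in\GL(m,p)\colon \circ_1^h\text{ is isometric to }\circ_2\}.
\]
By Lemma~\ref{lem:encode} and Theorem~\ref{thm:main1} we can test membership in $T$, extend each $h\in T$ to a pseudo-isometry, and construct the kernel of $\Pseudo(\circ_1)\to\GL(m,p)$. So it suffices to find an element of $T$, and to generate $T$ when $\circ_1=\circ_2$. For $p=2$ we list $\GL(m,2)$. From now on $p$ is odd.

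Let $\F$ be the algebraic closure of $\F_p$. We compare $T$ with the set $Z$ of those $h\in\GL(m,\F)$ for which $\circ_1^h$ and $\circ_2$ are isometric over $\F$.

\subsection{Equations over the algebraic closure}
A \emph{basic set} is a subset of $\M_m(\F)$ defined by conditions $f_1=\dots=f_s=0\neq f_0$, where the $f_i$ are polynomials over $\F_p$.

\begin{lemma}\label{lem:equations}
In polynomial time one can write $Z$ as a union of polynomially many basic sets, defined by polynomials of polynomially bounded degree.
\end{lemma}

\begin{proof}
Work over $\F$. Define a morphism from a bimap $\circ$ on $V$ to a bimap $\diamond$ on $V'$ to be a pair $(f,g)$ of module maps $f\colon V\to V'$ and $g\colon V'\to V$ with
\[
uf\diamond v=u\circ vg,\qquad v\diamond uf=vg\circ u.
\]
Products and $*$ are defined as before. Attach to $\circ$ the quiver representation with spaces $V$ and its dual $V^\vee$, the operators and their duals as loops, and the $2m$ maps $V\to V^\vee$ given by the coordinates of $\circ$ and of its transpose. Our morphisms are exactly the homomorphisms $(f,g^\vee)$ of these representations. Let $M_h$ and $M$ be the representations attached to $\circ_1^h$ and $\circ_2$.

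If $x$ is an isomorphism, then $xx^*$ has a square root $b$ that is a polynomial in $xx^*$, and $b^{-1}x$ is an isometry. This standard argument (cf.\ \cite{IQ}) shows that $h\in Z$ exactly when $M_h\cong M$.

Let $a_i$ and $b_i$ be the multiplicities of the indecomposable representations in $M_h$ and $M$. The semisimple quotients of $\End(M_h)$ and $\End(M)$ have dimensions $\sum a_i^2$ and $\sum b_i^2$. The ring $\End(M_h)$ does not depend on $h$, so both numbers can be computed over $\F_p$. If they differ then $Z$ is empty. Otherwise $M_h\cong M$ if, and only if, $\sum a_ib_i=\sum b_i^2$.

Let $\tau$ be the linear functional on $\End(M)$ given by the sum of the matrix traces on its semisimple quotient. It is defined over $\F_p$, and is computed from (T1) by following matrix traces with field traces. The pairing
\[
\Hom(M,M_h)\times\Hom(M_h,M)\to\F,\qquad (x,y)\mapsto\tau(xy),
\]
factors through the trace pairings of $b_i\times a_i$ with $a_i\times b_i$ matrices, and has rank $\sum a_ib_i$.

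The two spaces of homomorphisms are the left kernels of matrices $L_1(h)$ and $L_2(h)$, whose entries have degree at most $1$ in $h$. Extend $\tau$ linearly, over $\F_p$, to all pairs of linear maps. The pairing is then the restriction of a bilinear form with a constant matrix $N$. Choosing bases adapted to the two kernels shows that its rank is
\[
\rank\begin{bmatrix}N&L_1(h)\\L_2(h)^t&0\end{bmatrix}-\rank L_1(h)-\rank L_2(h).
\]
Thus $Z$ is a union of polynomially many sets, each given by $\det h\neq0$ and three prescribed ranks.

By Mulmuley \cite{Mul}, the nullity of a symmetric matrix $L$ over any field is the multiplicity of $0$ as a root of the characteristic polynomial of $\operatorname{diag}(1,\xi,\xi^2,\dots)L$, where $\xi$ is an indeterminate. Apply this to $\left[\begin{smallmatrix}0&L\\L^t&0\end{smallmatrix}\right]$ for each of our three matrices $L$. As the number of variables is fixed, the characteristic polynomials are computed in polynomial time by the division-free algorithm of \cite{Ber}. A prescribed rank then says that certain coefficients vanish and that one of certain others does not.
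\end{proof}

\subsection{Counting rational points}
By Lemma~\ref{lem:equations} and B\'ezout's inequality, $Z$ is a union of at most $B$ irreducible sets, for a computable and polynomially bounded $B$. Write $Z(p)=Z\cap\GL(m,p)$, so that $T\subseteq Z(p)$.

\begin{lemma}\label{lem:density}
If $T$ is not empty, then there is $d\leq m^2$ such that
\[
|T|\geq2^{-m-m^2}p^d\qquad\text{and}\qquad|Z(p)|\leq2^{m^2}Bp^d.
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the algebraic group of pseudo-isometries of $\circ_1$ over $\F$. Let $H$ be its image in $\GL(m,\F)$, let $K$ be the kernel, and put $d=\dim H$. A superscript $0$ denotes the identity component. For $h_0\in T$ we have $Z=Hh_0$, and $T$ is the translate by $h_0$ of the image of $\Gamma(\F_p)$. So $|H:H^0|\leq B$. A connected linear algebraic group of dimension $d$ over $\F_p$ has between $(p-1)^d$ and $(p+1)^d$ rational points \cite[Lemma 3.5]{Nor}. This gives the bound on $|Z(p)|$.

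Let $x\in K$, regarded as a morphism with $x^*=x^{-1}$. The unit group of the commutative $*$-algebra $\F[x]$ is connected, and $y\mapsto y(y^*)^{-1}$ maps it into $K$, hence into $K^0$. Taking $y=x$ gives $x^2\in K^0$.

Now $D=(K\cap\Gamma^0)/K^0$ is a finite normal subgroup of the connected group $\Gamma^0/K^0$, so it is central. Its elements have order at most $2$, so they are semisimple, and $D$ lies in a maximal torus. That torus maps to $\GL(m,\F)$ with finite kernel, so its dimension is at most $m$. Hence $|D|\leq2^m$.

By Lang's theorem, $\Gamma^0(\F_p)$ maps onto $(\Gamma^0/K^0)(\F_p)$. The image of the latter in $H^0(\F_p)$ has index at most $|H^1(\F_p,D)|\leq|D|$. Therefore $|T|\geq2^{-m}(p-1)^d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main3}}
We use a theorem of Huang and Wong \cite{HW}. For a fixed number of variables, a randomised algorithm decides whether polynomials over $\F_p$ have a common zero over $\F_p$, and finds one if so. Its running time is polynomial in their number, their degrees and $\log p$.

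\begin{proof}
One extra variable expresses an inequation, so we can find rational points of basic sets. By excluding the values already found, one coordinate at a time, we can list all rational points of a basic set or detect that there are more than a prescribed polynomial number.

Put $n_0=2^{m^2+1}B+1$. For each $d\in\{0,\dots,m^2\}$, repeat the following trial. Choose a uniformly random affine map $\ell\colon\M_m(\F_p)\to\F_p^d$. List the zeros of $\ell$ in $Z(p)$, discarding the list if it has more than $n_0$ members. Test each listed point for membership in $T$.

Suppose that $T$ is not empty and that $d$ is as in Lemma~\ref{lem:density}. A given $h\in T$ is a zero of $\ell$ with probability $p^{-d}$. The values of $\ell$ are pairwise independent, so conditionally on this event the expected number of other zeros in $Z(p)$ is at most $2^{m^2}B$. By Markov's inequality, $h$ is listed with probability at least $p^{-d}/2$.

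Let $T'\subseteq T$ with $|T'|\geq|T|/2$. The expected number of listed points of $T'$ is at least $2^{-m-m^2-2}$. So a trial meets $T'$ with probability at least $2^{-m-m^2-2}/n_0$. Taking $T'=T$, polynomially many trials find an element of $T$ with high probability.

If $\circ_1=\circ_2$ then $T$ is a group. While the elements found generate a proper subgroup, take $T'$ to be its complement. Chains of subgroups of $T$ have length at most $m^2\log_2p$, so polynomially many trials generate $T$ with high probability.
\end{proof}

\section{Applications}
\label{sec:apps}

We close with three problems in which characteristic $2$ has been an obstacle. Unless stated otherwise, the algorithms have the guarantees of Theorem~\ref{thm:main1}.

\subsection{Isomorphisms of $p$-groups}
Let $G$ be a finite $p$-group with a central subgroup $W$ such that $V=G/W$ is abelian. We take $G$ to be given by cyclic decompositions of $V$ and $W$, together with the commutators and relevant powers of lifts of the generators of $V$. This input has length polynomial in $\log|G|$.

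Commutation gives a bimap $\circ\colon V\times V\to W$. For each $p^k$ up to the exponent of $V$ there is also a power map
\[
\rho_k\colon\{v\in V\colon p^kv=0\}\to W/p^kW,\qquad xW\mapsto x^{p^k}.
\]
It is quadratic, because $(xy)^n=x^ny^n[y,x]^{\binom n2}$.

\begin{thm}\label{thm:groups}
Let $(G_1,W_1)$ and $(G_2,W_2)$ be given as above.
\begin{enumerate}[(i)]
\item In polynomial time one can extend a given isomorphism $W_1\to W_2$ to an isomorphism $G_1\to G_2$, or decide that this is impossible. One can also construct the group of automorphisms of $G_1$ that centralise $W_1$.
\item Fix $m$. Suppose that each $W_i$ is the Frattini subgroup of $G_i$, and is elementary abelian of rank at most $m$. Then a Monte Carlo algorithm decides whether $G_1\cong G_2$, and constructs $\Aut(G_1)$, in time polynomial in $\log|G_1|+\log|G_2|$, uniformly in $p$.
\end{enumerate}
\end{thm}

\begin{proof}
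For (i), identify $W_1$ and $W_2$ with $W$ by the given isomorphism. An extension induces an isomorphism $f\colon V_1\to V_2$ that preserves $\circ$ and every $\rho_k$. Conversely, suppose that $f$ preserves these maps. Let $x_i\in G_1$ lift the generators $v_i$ of the cyclic summands of $V_1$, and let $n_i$ be the order of $v_i$. As $f$ preserves the power maps, $v_if$ has a lift $y_i\in G_2$ with $y_i^{n_i}=x_i^{n_i}$. Also $[y_i,y_j]=[x_i,x_j]$. So $x_i\mapsto y_i$ and the identity on $W$ respect the defining relations of $G_1$, and give an isomorphism. The automorphisms that are trivial on both $V_1$ and $W$ form the group $\Hom(V_1,W)$. Now apply Lemma~\ref{lem:encode} and Theorem~\ref{thm:main1}.

For (ii) with $p=2$, apply (i) to each isomorphism $W_1\to W_2$. For odd $p$, the map $\rho_1\colon V\to W$ is linear. Give $V\oplus\F_p$ the projection onto $V$ as an operator, and the bimap
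\[
((u,a),(v,b))\mapsto u\circ v+b\rho_1(u).
\]
A pseudo-isometry has the form $(f\oplus\lambda;h)$, and multiplying by the central pseudo-isometry $(\lambda^{-1};\lambda^{-2})$ makes $\lambda=1$. Those with $\lambda=1$ are exactly the pairs $(f;h)$ that respect $\circ$ and $\rho_1$. Section~\ref{sec:pseudo} finds them, and the proof of (i) lifts them to the groups.
\end{proof}

Taking $W_i=G_i'$ in (i) shows that isomorphism of $2$-groups of class $2$ with commutator subgroup of bounded order is decidable in deterministic time polynomial in the logarithm of the order. There is no restriction on the exponent.

\subsection{Quadratic polynomials}
Patarin \cite{Pat} proposed \emph{isomorphism of polynomials with one secret} as a basis for authentication and signature schemes. In its quadratic version one is given polynomials $f_1,\dots,f_m$ and $g_1,\dots,g_m$ of degree at most $2$, in $n$ variables over a finite field $K$. The task is to find $X\in\GL(n,K)$ and $b\in K^n$ such that $f_i(vX+b)=g_i(v)$, as polynomials, for every $i$.

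Homogenise with a new variable $v_0$. The affine substitutions become the elements of $\GL(n+1,K)$ that preserve the linear form $v_0$. A linear form is a quadratic map, and a homogeneous quadratic polynomial is determined by its values. So Lemma~\ref{lem:encode} and Theorem~\ref{thm:main1} solve the problem over every finite field, in time polynomial in $m$, $n$ and $\log|K|$. In particular, the bound $2^{O((m+n)^{3/2})}$ of \cite{GIQS} for tuples of quadratic forms over $\F_2$ improves to a deterministic $(m+n)^{O(1)}$.

\subsection{Classical groups}
By a classical group we mean the full isometry group of a sesquilinear or quadratic form on a finite vector space. Any list of such forms on one space is a system. So Theorem~\ref{thm:main1} constructs the intersection of any list of classical groups in polynomial time, and Theorem~\ref{thm:main2} describes its structure. This removes the restriction to odd characteristic in \cite{BW1}, and the restriction to two groups in \cite{BW2}.

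Adding linear maps to the system solves the simultaneous conjugacy and centraliser problems in classical groups. Adding inclusions solves the transporter and stabiliser problems for lists of subspaces. For instance, we can decide in polynomial time whether two subspaces of $\bigoplus_i\F_2^{2n_i}$ lie in one orbit of $\prod_i\Sp(2n_i,2)$. For maximal isotropic subspaces and all $n_i=1$, this is the local equivalence problem for graphs, solved by Bouchet \cite{Bou}.

\end{document}
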